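\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Off-diagonal long-range order in the planar Fermi gas observed at finite resolution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We prove that the square root of the distribution of particle numbers of the two-dimensional free Fermi gas, counted in cells of a large fixed size, is a Bose condensate, uniformly in the volume. For a gas with many components the cells can be single lattice sites. In the language of mixed states, this is long-range R\'enyi-1 order, or strong-to-weak symmetry breaking, in a planar metal. Planar insulators have no such order at any resolution.

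\section{Introduction}

This paper concerns a two-dimensional counterpart of the one-body density matrix of impenetrable bosons. Let $\Omega\subset(-\pi,\pi)^2$ be a compact convex set, $\Omega=-\Omega$, whose boundary is $C^\infty$ and has positive curvature. Let $\xi_1,\dots,\xi_N$ be the points of $\Omega\cap(2\pi/L)\Z^2$. The Fermi gas with Fermi sea $\Omega$ has the wave function
\be\label{Psi}
\Psi(x_1,\dots,x_N)=\frac1{\sqrt{N!}}\det\left(L^{-1}e^{i\xi_j\cdot x_l}\right)_{j,l=1}^N .
\ee
We treat two cases together. In the first, $x_l\in\R^2/L\Z^2$, and the condition $\Omega\subset(-\pi,\pi)^2$ only restricts the unit of length. In the second, $x_l\in\Lambda=(\Z/L\Z)^2$; this includes the nearest-neighbour band at every filling below one half.

Take $\nu\ge1$ independent copies (components) of the gas, and divide the torus into square cells of integer side $\ell$, where $\ell$ divides $L$. Let $n_a$ be the total number of particles in the cell $a$, and let $p$ be the distribution of the integer vector $n=(n_a)$. We study
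\be\label{rho}
\rho(a,b)=\sum_n\sqrt{p(n+\one_a)\,p(n+\one_b)},
\ee
where $\one_a$ are the coordinate vectors. This number lies in $[0,1]$. It measures how hard it is to detect that one particle has been moved from $a$ to $b$.

On the lattice, for $\nu=\ell=1$, (\ref{rho}) is the off-diagonal part of the one-body density matrix of the bosonic wave function $|\Psi|$. In one dimension the modulus of the Fermi ground state is Girardeau's ground state of impenetrable bosons \cite{Gi}. Its density matrix is an average of the absolute values of two characteristic polynomials, and hence a Toeplitz or Hankel determinant with two Fisher--Hartwig singularities \cite{Le,FFGW}. The asymptotics found by Widom \cite{Wi} on the circle, and by Krasovsky \cite{Kr} in the harmonic trap, give decay as the power $-1/2$ of the distance. The question behind these calculations was whether there is Bose--Einstein condensation in the sense of \cite{PO}. In one dimension there is none.

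In two dimensions the opposite answer is expected, but no formula of this kind is available. The question has recently become prominent for another reason. The quantity (\ref{rho}) is the R\'enyi-1 correlator of the state left after the densities are measured, and its long-range order defines strong-to-weak spontaneous symmetry breaking \cite{Les,We}. Such order was observed in a planar Fermi gas by Wang et al.\ \cite{Wa}. Sarma \cite{Sa} predicts it for metals in dimensions $d\ge2$, and predicts its absence for planar insulators. The rigorous lower bound in \cite{Sa} is the modulus of the fermionic two-point function, which decays as the power $-3/2$ of the distance. We know of no earlier non-decaying bound for a planar Fermi sea, for any $\nu$ and $\ell$. We prove

\begin{theorem}\label{T}
For every $\varepsilon>0$ there is $A=A(\Omega,\varepsilon)$ with the following property. If $\ell\ge A$ and $\nu\geq1$, or if $\nu\ge A$ and $\ell\ge1$, then for all sufficiently large multiples $L$ of $\ell$,
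\be
\rho(a,b)\ge1-\varepsilon\qquad\mbox{for all cells } a,b .
\ee
\end{theorem}

The essential point is that $A$ does not depend on $L$. To state the consequences, regard $\Phi=\sqrt p$ as a state of bosons on the lattice of cells. Its one-body density matrix is $\gamma(a,b)=\langle\mathsf b_a\Phi,\mathsf b_b\Phi\rangle$, where $(\mathsf b_a\Phi)(n)=\sqrt{n_a+1}\,\Phi(n+\one_a)$.

\begin{corollary}\label{C}
Let $\varepsilon>0$, and let $\max(\nu,\ell)$ be sufficiently large.

(a) For all large $L$, the occupation of the constant orbital in the state $\Phi$ is at least $(1-\varepsilon)\nu N$.

(b) In the infinite-volume gas, $n_a$ is not almost surely a function of $(n_b)_{b\ne a}$.
\end{corollary}

Part (b) says that the field of counts is not rigid in the sense of Ghosh and Peres \cite{GP}. Large cells, or many components, do not by themselves produce order. The Fermi surface is needed:

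\begin{proposition}\label{ins}
Replace $\Psi$ by any Slater determinant on $\Lambda$ whose kernel satisfies $\sum_y|K(x,y)|^2|x-y|^2\le M$ for all $x$, as for an insulator. Then for all $\nu$ and $\ell$,
\[
\rho(a,b)\le C(M,\nu,\ell)\,\big(\log(2+\operatorname{dist}(a,b))\big)^{-1/2}.
\]
\end{proposition}

Thus the predicted distinction between planar metals and insulators holds at every sufficiently coarse resolution, and at single-site resolution for sufficiently many components. We do not reach the case $\nu=\ell=1$, that is, condensation of $|\Psi|$ itself. That case, and the case of exact positions in the continuum, are not settled here. We make no attempt to estimate $A$.

Our method is to give each cell an unknown random phase and to recover the phases by a quantum measurement. Any such recovery bounds $\rho$ from below (Section 2). This is a variational form of the $XY$ representation in \cite{Sa}. Recovering phases from noisy differences is the problem of group synchronization. Its relation to long-range order is due to Garban and Spencer \cite{GS}, and we take the idea of merging blocks scale by scale from Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AM}.

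In the plane, nearest-neighbour data do not determine continuous phases \cite{AM}. We use instead the slow decay $|K(z)|^2\approx|z|^{-3}$ of the Fermi kernel (Section 3); couplings of this range are known to order the classical rotator model \cite{KP}. Two squares of side $r$ at distance $R$, whose internal phases are already known, can be compared with signal-to-noise ratio $r^4/R^3$. This is large even for some $R\gg r$.

The main difficulty is that all scales must use the same fermions. Each measurement disturbs the state, and its outcome determines what is measured next. In Section 4 we split the resulting error into two parts. The part that comes from much smaller scales is self-averaging, by a fermionic Poincar\'e inequality, and can be calibrated away. The part that comes from a bounded number of preceding scales is contracted, by a deterministic commutator estimate. The results stated above are deduced in Section 5.

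\section{Phase estimation problem for $\rho(a,b)$}

Let $\theta_a$ be independent and uniform on $[0,2\pi)$, and write $\theta_x=\theta_a$ for $x\in a$. Let $\Xi$ be the state of the $\nu$ components, together with finitely many auxiliary fermionic modes in a fixed state. Set $U_\theta=\exp(i\sum_a\theta_an_a)$. An \emph{estimator} is a family of commuting unitary operators $\psi(x)$ which does not depend on $\theta$. We measure it in the state $U_\theta\Xi$ and put
\be
u(x)=\psi(x)e^{i\theta_x}.
\ee
The symbol $\E$ denotes the average over $\theta$ and over the outcomes.

\begin{lemma}\label{est}
For every estimator, and all $x\in a$, $y\in b$, we have $2-2\rho(a,b)\le\E|u(x)-u(y)|^2$.
\end{lemma}

\pf We may assume that the auxiliary state is pure. Let $\Pi_n$ project on the counts $n$, so that $\|\Pi_n\Xi\|^2=p(n)$. Integration over $\theta$ gives
\[
\E\,u(x)\overline{u(y)}=\sum_n\big\langle\Pi_{n+\one_a-\one_b}\Xi,\ \psi(x)\psi(y)^*\,\Pi_n\Xi\big\rangle .
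\]
By the Cauchy--Schwarz inequality, the modulus of this sum is at most $\rho(a,b)$. \qed

We therefore need an estimator for which $u$ is nearly constant on a macroscopic region. For $x\in\Lambda$, let $c_x$ annihilate a particle of the first component at $x$. In the continuum, let it annihilate a particle in the mode $\one_{x+[0,1)^2}$. The state of these modes is quasi-free, that is, it obeys Wick's rule. Its kernel is
\be\label{K}
\langle c_y^*c_x\rangle=K(x-y)=L^{-2}\sum_{j=1}^Nh(\xi_j)e^{i\xi_j\cdot(x-y)} .
\ee
Here $h=1$ on the lattice, while in the continuum $h$ is the product of the two factors $(2\sin(\xi^{(i)}/2)/\xi^{(i)})^2$ over the coordinates of $\xi$. In both cases $K$ is real and even, and $0\le K\le1$ as an operator on $\ell^2(\Lambda)$.

In order to use a site many times, we divide it into weak copies. Let $t_\alpha>0$ be finitely many numbers with $\sum_\alpha t_\alpha\le t\le1/2$. At each site, mix $c_x$ with auxiliary modes in the tracial state, which has kernel $1/2$, by an orthogonal matrix whose first column begins with the entries $\sqrt{t_\alpha}$. This produces canonical modes $d_{x,\alpha}$ in a quasi-free state with kernel
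\be\label{d}
\langle d_{y,\beta}^*d_{x,\alpha}\rangle=\tfrac12\delta_{xy}\delta_{\alpha\beta}+\sqrt{t_\alpha t_\beta}\,\widehat K(x,y),
\qquad \widehat K=K-\tfrac12,\qquad\|\widehat K\|\le\tfrac12 .
\ee
Under $U_\theta$ this kernel is multiplied by $e^{i(\theta_x-\theta_y)}$. Hence measuring an observable in the state $U_\theta\Xi$ is the same as measuring it in $\Xi$ after the substitution $d_{x,\alpha}\to e^{i\theta_x}d_{x,\alpha}$. We always analyse the measurements in this second form. The state $\langle\,\cdot\,\rangle$ is then fixed, and the observables depend on $\theta$.

\section{Estimates for the kernel and for variances}

We write $F\lesssim G$ if $F\le CG$ with $C$ depending only on $\Omega$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$, and $|z|$ is the distance to the origin on the torus.

\begin{lemma}\label{ker}
(a) For $1\le\tau\le L$, we have $\sum_{|z|\ge\tau}K(z)^2\lesssim1/\tau$.

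(b) Let $r^{1/60}\le q\le r^{1/20}$ and $qr\le L/4$. Let $I$, $J$ be lattice squares of side $r$ inside a square of side $qr$, whose relative displacement satisfies $|z_{IJ}|\ge r\sqrt q$. Put $W_{IJ}=\sum_{x\in I,y\in J}K(x-y)^2$. Then, uniformly as $r\to\infty$,
\be\label{marg}
W_{IJ}\asymp\frac{r^4}{|z_{IJ}|^3},\qquad
\sum_{y\in J}K(x-y)^2=(1+o(1))\frac{W_{IJ}}{r^2}\quad(x\in I).
\ee
The same holds with $I$ and $J$ interchanged.
\end{lemma}

\pf Let $f=h\one_\Omega$, extended periodically. For $\eta\in(2\pi/L)\Z^2$, Parseval's identity gives
\[
S(\eta):=\sum_{z\in\Lambda}K(z)^2(1-\cos\eta\cdot z)=\frac1{2L^2}\sum_\xi\big(f(\xi+\eta)-f(\xi)\big)^2 .
\]
We first show that, uniformly in $L$,
\be\label{S}
S(\eta)=S_0(\eta)+O(|\eta|^2),\qquad S_0(\eta)=\frac1{8\pi^2}\int_{\partial\Omega}h^2\,|\eta\cdot\mathsf n|\,d\sigma,
\ee
where $\mathsf n$ is the outer normal. It suffices to consider small $\eta\ne0$. The terms with both $\xi$ and $\xi+\eta$ in $\Omega$ contribute $O(|\eta|^2)$.

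Write $\eta$ as $g$ times a primitive vector of the lattice $(2\pi/L)\Z^2$, so that $g\lesssim L^2|\eta|^2$. This lattice is a union of lines parallel to $\eta$, with spacing $\omega=4\pi^2g/(L^2|\eta|)$. If a line meets $\Omega$ in a chord of length at least $2|\eta|$, then each endpoint $\xi_\pm$ of the chord accounts for exactly $g$ of the remaining terms. Each of these equals $h(\xi_\pm)^2+O(|\eta|)$. By convexity, the other lines that meet $\Omega$ lie within $O(|\eta|)$ of one of two supporting lines. They account for $O(g+g|\eta|/\omega)=O(L^2|\eta|^2)$ terms in all. Finally, $h(\xi_\pm)^2$ has bounded variation as a function of the position of the line. Replacing the sum over lines by an integral therefore costs $O(g)$, and we obtain (\ref{S}).

In particular, $S(\eta)\lesssim|\eta|$. Average this bound over the vectors $\eta$ on the two coordinate axes with $|\eta|\le(2\pi/L)\lceil L/\tau\rceil$. The average of $1-\cos\eta\cdot z$ is bounded below for $|z|\ge\tau$, which proves (a).

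For (b), let $\xi(z)$ be the point of $\partial\Omega$ with normal $z/|z|$, and let $\varkappa(z)$ be the radius of curvature there. Since $|s|=(2/\pi)\int_0^\infty(1-\cos s\tau)\tau^{-2}d\tau$,
\[
S_0(\eta)=\int_{\R^2}(1-\cos\eta\cdot z)\cJ(z)\,dz,\qquad \cJ(z)=\frac{h(\xi(z))^2\varkappa(z)}{4\pi^3|z|^3}.
\]
Let $\chi(z)=\chi_0((z-z_0)/r)$, where $\chi_0$ is a fixed smooth function of compact support and $z_0=z_{IJ}+O(r)$. The periodization of $\chi$ is $\chi_L(z)=L^{-2}\sum_\eta\widehat\chi(\eta)e^{i\eta\cdot z}$, and it vanishes near $0$. Therefore
\[
\sum_{z\in\Lambda}K(z)^2\chi_L(z)-\int_{\R^2}\cJ\chi_L\,dz=-L^{-2}\sum_\eta\widehat\chi(\eta)\big(S(\eta)-S_0(\eta)\big)=O(r^{-2}).
\]
The periodization $\cJ_L$ of $\cJ$ satisfies $\cJ_L\asymp|z|^{-3}$ and $|\nabla\cJ_L|\lesssim|z|^{-4}$. Thus the integral on the left equals $r^2\cJ_L(z_{IJ})(\int\chi_0+o(1))$. Moreover, $r^2\cJ_L(z_{IJ})\gtrsim1/(rq^3)\gg r^{-2}$. As $K^2\ge0$, we can approximate the indicator of a square by such functions $\chi$ from above and from below. This gives $\sum_{y\in J}K(x-y)^2=(1+o(1))r^2\cJ_L(z_{IJ})$, and (b) follows. \qed

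The next lemma is an inequality of Poincar\'e type; see \cite{BL} for such inequalities in the tracial state. Recall that an even operator commutes with the modes that it does not involve, and that odd operators in disjoint sets of modes anticommute.

\begin{lemma}\label{var}
Consider finitely many fermionic modes in a number-conserving quasi-free state. Let them be divided into groups $\beta$ of at most $M$ modes, and let independent random parameters $\theta_\beta$ be attached to the groups. Let $F=F(\theta)$ be an even operator. Suppose that, for each $\beta$, we can write $F=F_\beta+F_\beta'$, where $\|F_\beta\|\le f_\beta$, and $F'_\beta$ is even and involves neither the modes of $\beta$ nor $\theta_\beta$. Then, with $\bar f=\E\langle F\rangle$,
\[
\E\big\langle(F-\bar f)^*(F-\bar f)\big\rangle\le10M\sum_\beta f_\beta^2 .
\]
\end{lemma}

\pf The kernel of the state is a corner of a projection on a space of twice the dimension. So, after adding modes, we may assume that the state is given by a Slater vector $\Xi$. Choose an orthonormal basis of modes adapted to the projection. Let $a_i$ be the creation operator for an occupied mode of this basis, and the annihilation operator for an empty one. Then $a_i\Xi=0$ and $\sum a_i^*a_i\ge1-|\Xi\rangle\langle\Xi|$. Hence
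\[
\langle F^*F\rangle-|\langle F\rangle|^2\le\sum_i\|[a_i,F]\Xi\|^2\le\sum_d\big(\|[d,F]\Xi\|^2+\|[d^*,F]\Xi\|^2\big).
\]
The last sum is over an orthonormal basis of modes and does not depend on its choice. Take the original modes together with the added ones. The added modes commute with $F$, and a mode in $\beta$ has a commutator of norm at most $2f_\beta$. This gives the bound $8M\sum f_\beta^2$. By the Efron--Stein inequality \cite{ES}, the variance of $\langle F\rangle$ in $\theta$ is at most $2\sum f_\beta^2$. \qed

\section{Multiscale analysis of the estimation problem}

Set $m=400$. We choose a small $t>0$ depending only on $\Omega$, then any $0<\delta\le2^{-m-1}t$, and finally a large lower bound $r_*$ for the initial scale $r_0$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on these choices. We assume one of the following:
\begin{itemize}
\item[(i)] $\ell\ge r_*$; in this case $r_0=\ell$;
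\item[(ii)] $\ell=1$ and $\nu\ge1+2r_*^6$; in this case $r_0=r_*$.
\end{itemize}

\subsection{Scales and blocks}

For large $L$ there are $\lambda\in[1.02,1.02^2]$ and an integer $k_*\ge1$ such that $r_0^{\lambda^{k_*}}=L/4$. Let $r_{k+1}$ be the largest multiple of $r_k$ that does not exceed $r_0^{\lambda^{k+1}}$. Then $r_0^{\lambda^k}/2\le r_k\le r_0^{\lambda^k}$, and the integers $q_k=r_{k+1}/r_k$ satisfy
\be\label{scales}
r_k^{1/60}\le q_k\le r_k^{1/20},\qquad r_{k-m}\le r_k^{1/1000}\quad(k\ge m),\qquad L/8\le r_{k_*}\le L/4 .
\ee
We shall often use the following consequence. For fixed $C$ and $c>0$, we have $C^{k+1}\le r_k^c$ for all $k\ge0$ once $r_*$ is large enough.

Fix a square $D$ of side $r_{k_*}$ which is a union of cells. Divide it into nested squares of sides $r_k$, called $k$-blocks. In (\ref{d}) take the labels $\alpha=(k,J,\pm)$, where $0\le k<k_*$ and $J$ is one of the $q_k^2$ positions of a $k$-block in a $(k+1)$-block. Set
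\be\label{tk}
t_\alpha=t_k=t\,2^{-k-2}q_k^{-2}.
\ee

Write $[F]_I$ for the average of a function $F$ over the sites of $I$, and $\|F\|_I^2=[|F|^2]_I$. A quantity attached to blocks is regarded as a function constant on each block. Let $\ph z=z/|z|$, with $\ph0=1$.

We construct unimodular functions $\psi_k$ on $D$, for $k=0,\dots,k_*$. The restriction of $\psi_k$ to a $k$-block is obtained from measurements inside that block, by a rule which is the same in all $k$-blocks. On a $k$-block $I$ define
\be
u_k=\psi_ke^{i\theta},\qquad\omega_I=\ph[u_k]_I,\qquad v_k=\bar\omega_Iu_k ,
\ee
and put $v_k=1$ for $k<0$. Note that $[v_k]_I$ is real and nonnegative. The errors are measured by
\be
\Delta_k(I)=\|v_k-v_{k-1}\|_I,\qquad\delta_k=2^{-k}\delta,\qquad X_k(I)=\big(\Delta_k(I)^2-\delta_k^2\big)_+ .
\ee
The aim of this section is to prove the following.

\begin{proposition}\label{main}
Let $\kappa=1.05^{-m-1}/4$. For the functions $\psi_k$ constructed below, $\E X_k(I)\le r_k^{-\kappa}$ for every $k\le k_*$ and every $k$-block $I$.
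\end{proposition}

If this holds up to the level $k$, then Minkowski's inequality gives, for all $j\le k$ and all $k$-blocks $I$,
\be\label{total}
\big(\E\|v_j-1\|_I^2\big)^{1/2}\le\sum_{i\ge0}\big(\delta_i+r_i^{-\kappa/2}\big)\le3\delta .
\ee

\subsection{The measurements}

\noindent{\it Initial step.} In case (i), the $0$-blocks are the cells. We take $\psi_0=1$, so that $v_0=1$ and $\Delta_0=0$.

In case (ii) we use the components other than the first. For a unit lattice vector $e$, the number $K(e)$ converges as $L\to\infty$ to $(2\pi)^{-2}\int f(\xi)\cos(\xi\cdot e)\,d\xi$, where $f=h\one_\Omega$. This limit is positive. Indeed, $f$ is even and log-concave, and so are its marginals \cite{Pr}. They are therefore mixtures of indicators of symmetric subintervals of $(-\pi,\pi)$.

In each $0$-block take a spanning tree whose vertices are within $2r_0$ steps of the root. Assign $2r_0^4$ components to each edge $(y,x)$ of the tree, with different components for different edges. Measure the real part of the hopping operator $c_x^*c_y$ in half of them, and the imaginary part in the other half. Averaging gives a complex number $Z$ with mean $e^{i(\theta_y-\theta_x)}K(x-y)$ and variance $O(r_0^{-4})$. Put $\psi_0=1$ at the root, and $\psi_0(x)=\psi_0(y)\ph Z$ if $y$ is the parent of $x$. Summing the errors along the tree gives $\E|u_0(x)-u_0(\mathrm{root})|^2\lesssim r_0^{-2}$.

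Since $\omega_I$ is the unimodular constant closest to $u_0$ in $\|\cdot\|_I$, in both cases
\be\label{base}
\E X_0\le\E\Delta_0^2\le r_0^{-1}.
\ee

\noindent{\it Step from $k$ to $k+1$.} Let $B$ be a $(k+1)$-block. For the rest of Section 4 write
\[
r=r_k,\qquad q=q_k,\qquad R=qr,\qquad v=v_k,\qquad w=v_{k-m},\qquad s=r_{k-m},
\]
with $s=1$ if $k<m$. Pairs $I,J$ of $k$-blocks in $B$ are listed in lexicographic order. Call a pair \emph{far} if $|z_{IJ}|\ge r\sqrt q$. For a far pair and a function $F$, define
\be\label{link}
\cL^\pm_{IJ}(F)=\sum_{x\in I,\,y\in J}K(x-y)\overline{F(x)}F(y)\,d^*_{x,(k,J,\pm)}d_{y,(k,I,\pm)} .
\ee
Different choices of the pair or the sign involve disjoint sets of modes, none of which has been used before. Let
\be
\mu_{IJ}=t_k^{-1}\,\E\langle\cL^+_{IJ}(w)\rangle .
\ee
This is a deterministic number, fixed by the earlier steps, so the estimator may depend on it. By translation invariance it depends only on $z_{IJ}$. Call a far pair \emph{usable} if
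\be\label{usable}
|\mu_{IJ}-W_{IJ}|\le\sqrt t\,W_{IJ}.
\ee

For every usable pair, measure the Hermitian operators $\operatorname{Re}\cL^+_{IJ}(\psi_k)$ and $\operatorname{Im}\cL^-_{IJ}(\psi_k)$. Let $Z_{IJ}$ be the complex number with these real and imaginary parts. By a fixed Borel rule, choose unimodular numbers $z_I$ that minimize
\be\label{min}
\sum_{\rm usable}\big|\ph(Z_{IJ}/\mu_{IJ})-z_I\bar z_J\big|^2 ,
\ee
and put $\psi_{k+1}=z_I\psi_k$ on $I$.

Each measured observable is a function of the earlier ones and of an even operator in unused modes. Hence all of them commute, and $\psi_{k_*}$ is an estimator. After the substitution described in Section 2, the measured operators become the real and imaginary parts of
\[
\cL^\pm_{IJ}(u_k)=\bar\omega_I\omega_J\,\cL^\pm_{IJ}(v).
\]
The restriction of $v_j$ to a $j$-block consists of even unitary operators. They involve only the phases $\theta$ and the modes in that block, and the number of these modes is $O(r_j^8)\le r_j^9$.

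\subsection{The conditional kernel}

Each of the Hermitian parts of (\ref{link}) is a one-body operator. We may thus suppose that it is measured by recording the occupation numbers in an orthonormal eigenbasis of the modes that it involves. These modes are not used again, so this does not change the law of the $\psi_k$. Let $\cF$ be the $\sigma$-field generated by $\theta$ and by all the outcomes obtained inside $B$ before the present step. Let $K$ and $\widehat K$ now denote the restrictions of these operators to $\ell^2(B)$.

\begin{lemma}\label{cond}
Given $\cF$, the unused modes in $B$ are in a quasi-free state. For $x\ne y$ and labels $\alpha,\beta$ of level $k$, the conditional expectation of $d^*_{y,\beta}d_{x,\alpha}$ is $t_k(K-G)(x,y)$, where $G$ is an $\cF$-measurable matrix. Let $G_{JI}$ be its block with rows in $J$ and columns in $I$, and put $g_{IJ}=\|G_{JI}\|_2/\sqrt{W_{IJ}}$. Then, for every outcome,
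\be\label{g}
q^{-4}\sum_{\rm far}g_{IJ}^2\lesssim t^2 .
\ee
\end{lemma}

\pf Suppose that a quasi-free state has kernel $T$, and that the occupation numbers in an orthonormal basis of a subspace $1$ are recorded. Let $P$ project on the span of the occupied modes. Then the complementary subspace $2$ is left in the quasi-free state with kernel
\[
T_{22}-T_{21}(T_{11}-1+P)^{-1}T_{12}.
\]
For one mode this follows from Wick's rule, and the general case follows by taking successive Schur complements (cf.\ \cite{Br}). The formula applies to each history of outcomes, so it does not matter that the basis is chosen adaptively.

Define $V\delta_x=\sum\sqrt{t_\alpha}\,\delta_{x,\alpha}$, where the sum is over the labels already used at $x$. Then $\|V\|^2\le t$, and (\ref{d}) gives
\[
G=\widehat KV^*QV\widehat K,\qquad Q=\big(P-\tfrac12+V\widehat KV^*\big)^{-1},\qquad\|Q\|\le4 .
\]
Let $\varphi(x)$ be one of the two coordinates of the centre of the $k$-block containing $x$. Multiplication by $\varphi$ commutes with $V$. It also commutes with $P$, because every measured mode lies within one $k$-block. Therefore $[\varphi,Q]=-QV[\varphi,K]V^*Q$, and
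\be\label{comm}
\|[\varphi,G]\|_2\le(4t+4t^2)\,\|[\varphi,K]\|_2 .
\ee

For given $z=x-y$, the number of $x\in B$ such that $x$ and $y$ are in different $k$-blocks is $O(R^2\min(|z|/r,1))$. For these points, $|\varphi(x)-\varphi(y)|\lesssim|z|+r$. By Lemma \ref{ker}(a),
\[
\|[\varphi,K]\|_2^2\lesssim R^2\sum_{|z|\le2R}K(z)^2\big(|z|^2+r^2\min(|z|/r,1)\big)\lesssim R^2(R+r\log r)\lesssim R^3 .
\]
Using both coordinates in (\ref{comm}), we obtain $\sum|z_{IJ}|^2\|G_{JI}\|_2^2\lesssim t^2R^3$. For far pairs, (\ref{marg}) gives $1/W_{IJ}\lesssim R|z_{IJ}|^2/r^4$. This proves (\ref{g}). \qed

For an $\cF$-measurable function $F$, the conditional expectation of $\cL_{IJ}^\pm(F)$ is $t_kM_{IJ}(F)$, where
\be\label{M}
M_{IJ}(F)=\sum_{x\in I,\,y\in J}K(x-y)\overline{F(x)}F(y)\,\big(K(x-y)-G(y,x)\big).
\ee
In particular, $\mu_{IJ}=\E M_{IJ}(w)$.

\begin{lemma}\label{dense}
Assume (\ref{total}). Then every $k$-block in $B$ belongs to at least $0.9q^2$ usable pairs.
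\end{lemma}

\pf By (\ref{M}), (\ref{marg}) and the Cauchy--Schwarz inequality, a far pair satisfies
\[
|\mu_{IJ}/W_{IJ}-1|\le C\,\E\big(\|w-1\|_I+\|w-1\|_J\big)+\E g_{IJ}\le C't+\E g_{IJ}.
\]
So, for small $t$, a far pair which is not usable has $\E g_{IJ}\ge\sqrt t/2$. By (\ref{g}) there are $O(tq^4)$ such pairs. There are only $O(q^3)$ pairs that are not far.

Usability depends only on the displacement. All but $0.08q^2+O(q)$ of the possible displacements are realized by at least $10^{-4}q^4$ pairs each. Hence at most $(0.08+Ct)q^2+O(q)\le0.1q^2$ displacements are not usable. \qed

\subsection{Contribution of the small scales}

Let $F$ be attached to the $j$-blocks, with $0\le F\le4$, and let its value on each block be a function of $v_j$ and $v_{j-1}$ on that block. Apply Lemma \ref{var} with the $j$-blocks as groups. For a larger block $I$ of side $r_i$ we get
\be\label{lln}
\Var[F]_I\lesssim r_j^{11}/r_i^2 .
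\ee

We need a similar bound for the measured quantities. For a usable pair, define $\zeta_{IJ}$ by
\be\label{zeta}
t_k^{-1}\omega_I\bar\omega_JZ_{IJ}=\mu_{IJ}+\big(M_{IJ}(v)-M_{IJ}(w)\big)+W_{IJ}\,\zeta_{IJ}.
\ee

\begin{lemma}\label{noise}
We have $\E|\zeta_{IJ}|^2\le r^{-1/2}$.
\end{lemma}

\pf We omit the indices $I,J$. The term $W\zeta$ is the sum of $t_k^{-1}\omega_I\bar\omega_JZ-M(v)$ and $M(w)-\mu$. In a quasi-free state with kernel $T$, a Hermitian one-body operator with matrix $H$ has variance $\operatorname{tr}HTH(1-T)\le\|H\|_2^2$. Applying this conditionally on $\cF$, we see that the first summand has mean square at most $W/t_k^2$.

For the second summand, recall that $t_kM(w)$ is the conditional expectation of $\cL^+(w)$, and that the projections onto the histories commute with this operator. It therefore suffices to apply Lemma \ref{var} to $\cL^+(w)$. As groups take the $(k-m)$-blocks, or the single sites if $k<m$. Each contains at most $s^9$ relevant modes. Suppressing the labels of the modes, write
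\[
\cL^+(w)=\sum_{x\in I}\overline{w(x)}d_x^*\,O_x,\qquad O_x=\sum_{\beta\subset J}O_{x,\beta},\qquad O_{x,\beta}=\sum_{y\in\beta}K(x-y)w(y)d_y .
\]
The operators $O_{x,\beta}$ are odd, and for different $\beta$ they involve disjoint sets of modes. Consequently,
\[
\|O_x\|^2\le\|O_x^*O_x+O_xO_x^*\|\le2\sum_\beta\|O_{x,\beta}\|^2\le2s^2\sum_{y\in J}K(x-y)^2 .
\]
For a group $\beta\subset I$, let $F_\beta$ consist of the terms of $\cL^+(w)$ with $x\in\beta$. Then
\[
\|F_\beta\|^2\le2s^4\sum_{x\in\beta,\,y\in J}K(x-y)^2 .
\]
The groups in $J$ are treated in the same way. Thus $\E|M(w)-\mu|^2\lesssim s^{13}W/t_k^2$.

Finally, $W\gtrsim r/q^3$. By (\ref{scales}) and (\ref{tk}),
\[
\E|\zeta|^2\lesssim\frac{s^{13}}{t_k^2W}\lesssim\frac{4^ks^{13}q^7}{t^2r}\le\frac{4^k}{t^2}\,r^{-0.6}.
\]
This proves the lemma for large $r_*$. \qed

\subsection{Contribution of the last $m$ scales}

Assume Proposition \ref{main} up to the level $k$. Call a $k$-block $I$ \emph{good} if
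\[
\|w-1\|_I\le t\qquad\mbox{and}\qquad\|v_i-v_{i-1}\|_I\le2\delta_i\quad\mbox{for } k-m<i\le k .
\]
On a good block,
\be\label{H}
\|v-w\|_I\le H:=2^{m+1}\delta_k\le t,\qquad\|v-1\|_I\le2t .
\ee
The following estimate provides the contraction: an error of size $H$ inside the blocks changes the measured phase by much less than $H$.

\begin{lemma}\label{contr}
For a usable pair of good blocks,
\[
\big|\omega_I\bar\omega_J\ph(Z_{IJ}/\mu_{IJ})-1\big|\lesssim H\big(\sqrt t+g_{IJ}\big)+|\zeta_{IJ}| .
\]
\end{lemma}

\pf Put $E=v-w$. Then
\[
\overline{v(x)}v(y)-\overline{w(x)}w(y)=\Big(\overline{E(x)}+E(y)\Big)+\Big(\overline{E(x)}(v(y)-1)+(\overline{w(x)}-1)E(y)\Big).
\]
Sum this over $I\times J$ with the weight $K(x-y)^2$, taking $r_*$ so large that the $o(1)$ in (\ref{marg}) is at most $t$. The first bracket gives
\[
W_{IJ}\big([\bar E]_I+[E]_J+O(tH)\big).
\]
The averages $[\bar E]_I$ and $[E]_J$ are \emph{real}, by the normalization of $v$ and $w$. The second bracket gives $O(tHW_{IJ})$, by (\ref{marg}), (\ref{H}) and the Cauchy--Schwarz inequality. In the same way, the term containing $G$ in (\ref{M}) contributes $O(Hg_{IJ}W_{IJ})$ to $M_{IJ}(v)-M_{IJ}(w)$.

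Now divide (\ref{zeta}) by $\mu_{IJ}$ and use (\ref{usable}). We obtain
\[
\frac{\omega_I\bar\omega_JZ_{IJ}}{t_k\mu_{IJ}}=1+[\bar E]_I+[E]_J+O\big(H\sqrt t+Hg_{IJ}+|\zeta_{IJ}|\big).
\]
The first three terms add up to a real number which is at least $1/2$. The lemma follows. \qed

Let $\pi_B$ be the fraction of $k$-blocks in $B$ that are not good, and put
\[
\sigma^2=q^{-4}\sum_{\rm usable}\big|\omega_I\bar\omega_J\ph(Z_{IJ}/\mu_{IJ})-1\big|^2,\qquad
\mathcal N=q^{-4}\sum_{\rm usable}|\zeta_{IJ}|^2 .
\]
By Lemma \ref{contr} and (\ref{g}),
\be\label{sigma}
\sigma^2\lesssim tH^2+\mathcal N+\pi_B .
\ee

Set $e_I=z_I\omega_I$, so that $u_{k+1}=e_Iv$ on $I$. Compare the minimizer of (\ref{min}) with the choice $z_I=\bar\omega_I$. This gives
\[
q^{-4}\sum_{\rm usable}|e_I-e_J|^2\le4\sigma^2 .
\]
By Lemma \ref{dense}, any two blocks have at least $q^2/2$ common usable partners. Hence the average of $|e_I-e_J|^2$ over \emph{all} pairs is $O(\sigma^2)$. There is thus a unimodular constant $e_*$ with $\|e-e_*\|_B\lesssim\sigma$.

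If $\pi_B\le1/4$, then $[v]_B\ge1/2$ by (\ref{H}). Since $[u_{k+1}]_B=e_*[v]_B+O(\sigma)$, it follows that $\ph[u_{k+1}]_B=e_*+O(\sigma)$, and so $\Delta_{k+1}(B)\lesssim\sigma$. If $\pi_B>1/4$, then trivially $\Delta_{k+1}(B)^2\le16\pi_B$. In both cases, by (\ref{sigma}),
\be\label{step0}
\Delta_{k+1}(B)^2\le C_0\big(tH^2+\mathcal N+\pi_B\big),
\ee
where $C_0$ depends only on $\Omega$. We now fix $t$, small enough for the preceding lemmas and such that $C_04^{m+1}t\le1/8$. Then $C_0tH^2\le\delta_{k+1}^2/2$.

Let $Y_{k+1}(B)$ be $\mathcal N$ plus the fraction of $k$-blocks $I\subset B$ with $\|w-1\|_I>t$. By (\ref{total}), (\ref{lln}) and Chebyshev's inequality, each block has this property with probability $O(t^{-4}s^{11}/r^2)$. Together with Lemma \ref{noise}, this gives
\be\label{Y}
\E Y_{k+1}\le2r_k^{-1/2}.
\ee
Furthermore, $\|v_i-v_{i-1}\|_I>2\delta_i$ implies $[X_i]_I\ge3\delta_i^2$. Therefore (\ref{step0}) yields
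\be\label{step}
\Delta_{k+1}(B)^2\le\frac{\delta_{k+1}^2}2+\frac{C_1}{\delta_{k+1}^{2}}\Big(\sum_{i=k-m+1}^k[X_i]_B+Y_{k+1}(B)\Big),
\ee
where $C_1\ge1$ depends only on $\Omega$, and $X_i=0$ for $i<0$.

\subsection{Proof of Proposition \ref{main}}

The case $k=0$ is (\ref{base}). Suppose that the proposition holds up to the level $k$. Then (\ref{Y}) and (\ref{step}) hold at all levels up to $k+1$. Put $Y_0=X_0$, and $Y_i=0$ for $i<0$. By (\ref{step}), on every $i$-block with $0\le i\le k$,
\[
X_i\le C_1\delta_i^{-2}\Big(\sum_{j=i-m}^{i-1}[X_j]+Y_i\Big),
\]
where the averages are over that block. Substitute these inequalities into (\ref{step}), successively for $i=k,k-1,\dots,k-m+1$. The result is
\[
\Delta_{k+1}(B)^2\le\frac{\delta_{k+1}^2}2+\Big(\frac{2C_1}{\delta_{k+1}^2}\Big)^{m+1}
\Big(\sum_{i=k-2m+1}^{k-m}[X_i]_B+\sum_{i=k-m+1}^{k+1}[Y_i]_B\Big).
\]
Consequently, $X_{k+1}(B)=0$ unless one of the $2m+1$ averages on the right exceeds $C_2^{-k-1}$. Here $C_2$ depends only on $\Omega$ and $\delta$.

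Consider $[X_i]_B$ with $i\ge0$ and $k-2m<i\le k-m$. Its mean is at most $r_i^{-\kappa}\le C_2^{-k-1}/2$. By (\ref{lln}) and (\ref{scales}), it exceeds $C_2^{-k-1}$ with probability
\[
O\big(C_2^{2k+2}\,r_i^{11}/r_{k+1}^2\big)\le r_{k+1}^{-1}.
\]

For the averages $[Y_i]_B$, note that $r_j\ge r_{k+1}^{4\kappa}$ whenever $j\ge\max(k-m,0)$, by (\ref{scales}). So (\ref{base}), (\ref{Y}) and Markov's inequality show that each of them exceeds $C_2^{-k-1}$ with probability at most $2C_2^{k+1}r_{k+1}^{-2\kappa}$.

Since $X_{k+1}\le4$, we conclude that
\[
\E X_{k+1}\le8(2m+1)\,C_2^{k+1}\,r_{k+1}^{-2\kappa}\le r_{k+1}^{-\kappa},
\]
provided that $r_*$ is large enough. All the conditions imposed on $r_*$ are independent of $k$ and $L$. \qed

\section{Proof of Theorem \ref{T}}

Take $A=1+2r_*^6$. If $\ell\ge A$, we are in case (i). If $\nu\ge A$, it suffices to treat $\ell=1$, which is case (ii). Indeed, the sum $\sum\sqrt{pp'}$ can only increase when the same map is applied to two distributions $p$ and $p'$, and the counts in large cells are functions of the counts in unit cells.

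The function
\[
\mathsf d(a,b)=\|\Phi(\cdot+\one_a)-\Phi(\cdot+\one_b)\|=\sqrt{2-2\rho(a,b)}
\]
is translation invariant and satisfies the triangle inequality. On $D$, the function $u_{k_*}$ is a unimodular constant times $v_{k_*}$. By Lemma \ref{est} and (\ref{total}), the average of $\mathsf d(a,b)^2$ over all pairs of cells in $D$ is at most $36\delta^2$.

Let $z\in\ell\Z^2$ have both coordinates at most $r_{k_*}/2$ in modulus. For at least a quarter of the cells $a\subset D$, the cell $a+z$ also lies in $D$. Average the inequality
\[
\mathsf d(a,a+z)\le\mathsf d(a,b)+\mathsf d(b,a+z)
\]
over these $a$ and over all $b\subset D$. We obtain $\mathsf d(a,a+z)\le24\delta$. Since $r_{k_*}\ge L/8$, every displacement between cells of the torus is a sum of at most $16$ such vectors $z$. Hence
\[
1-\rho(a,b)\le\tfrac12(384\,\delta)^2\qquad\mbox{for all } a,b .
\]
As $\delta$ may be taken arbitrarily small, the theorem is proved. \qed

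\noindent{\it Proof of Corollary \ref{C}.} (a) Let $\bar n=\nu\ell^2N/L^2$ be the mean of $n_a$. For free fermions $\Var n_a\le\bar n$, and therefore
\[
\|\mathsf b_a\Phi-\sqrt{\bar n}\,\Phi(\cdot+\one_a)\|^2=\sum_np(n)\big(\sqrt{n_a}-\sqrt{\bar n}\big)^2\le1 .
\]
It follows that $\gamma(a,b)\ge\bar n\rho(a,b)-2\sqrt{\bar n}-1$. Now $\bar n\gtrsim\max(\nu,\ell)$ for large $L$, so the claim follows from the theorem.

(b) Apply the theorem with $\varepsilon=1/2$. Fix a finite set of cells containing $a$, and choose $b$ outside it. Restricted to this set, the laws of $n$ and $n+\one_a$ have Hellinger affinity at least $\rho(a,b)\ge1/2$. The kernels converge locally uniformly as $L\to\infty$, so the same bound holds for the infinite gas. Now let the finite set increase to the whole plane. We find that the laws of $n$ and $n+\one_a$ are not mutually singular. They would be singular if $n_a$ were a function of the other counts. \qed

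\noindent{\it Proof of Proposition \ref{ins}.} Let $\tau=\operatorname{dist}(a,b)$, which we may assume to be large. For a cell $a'$ set
\[
\varphi(a')=\Big(1-\frac{\log(1+\operatorname{dist}(a,a'))}{\log(1+\tau)}\Big)_+,\qquad T=\sum_{a'}\varphi(a')\,n_{a'} .
\]
Regard $\varphi$ as a function of the sites. Suppose that $x$ is at least as close to $a$ as $y$ is. Then
\[
|\varphi(x)-\varphi(y)|\le\frac{C_\ell\,|x-y|}{(1+\operatorname{dist}(a,x))\log\tau},
\]
and the difference vanishes if $\operatorname{dist}(a,x)>\tau+C_\ell$. Since the kernel is a projection,
\[
\Var T=\frac\nu2\sum_{x,y}|K(x,y)|^2\big(\varphi(x)-\varphi(y)\big)^2\le\frac{C(M,\nu,\ell)}{\log\tau}.
\]
Moving a particle from $b$ to $a$ increases $T$ by $1$. Hence $\rho(a,b)$ is at most the Hellinger affinity of the laws of $T$ and $T+1$. By Chebyshev's inequality, this affinity is at most $4\sqrt{\Var T}$. \qed

\end{document}
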